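\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathscr{T}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\kos}[2]{#1/\!\!/#2}
\newcommand{\res}{{\downarrow}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\KInj}{KInj}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
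\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\BBr}{\Br^{\mathrm{big}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\title[Invertible linear categories in modular representation theory]{Invertible linear categories\\ in modular representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A presentable module over a stable symmetric monoidal $\infty$-category is invertible if it has an inverse for the relative tensor product. The modules over an Azumaya algebra form such a category, and a problem of To\"en asks whether there are any others. Stefanich has shown that there are none over a truncated connective ring spectrum.

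We solve the problem for the stable module category and the homotopy category of injectives of any finite group scheme over a field of characteristic $p$, and for the category of ind-finite mod $p$ local systems on the classifying space of any compact Lie group $G$. In each case every invertible module comes from an Azumaya algebra. In particular, if $\pi_0G$ is a $p$-group, then the only invertible linear category over the nonconnective ring spectrum $C^*(BG;\mathbb F_p)$ is its category of modules.

The proof rests on a criterion for compact generation that requires neither a $t$-structure nor residue fields. It is formulated in terms of \emph{decomposing objects}, and it descends along finite covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derived Azumaya algebras were introduced by To\"en \cite{toen}, and their theory was carried over to commutative ring spectra by Baker, Richter and Szymik \cite{brs} and by Antieau and Gepner \cite{ag}. An algebra over a commutative ring spectrum $R$ is Azumaya precisely when its category of modules is invertible among presentable stable $R$-linear $\infty$-categories, and every compactly generated invertible category arises in this way. To\"en also considered a \emph{big} Brauer group, made up of all invertible categories, compactly generated or not \cite[\S2]{toen}. Both groups make sense over any presentably symmetric monoidal stable $\infty$-category $\TT$, and comparing them amounts to the following question.
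\begin{quote}
\emph{Is every invertible $\TT$-module the category of modules over an Azumaya algebra?}
\end{quote}
The difficulty is that nothing in the definition of an invertible module provides even one nonzero compact object.

The strongest answer in the literature known to us is due to Stefanich \cite{stefanich}, who attributes the classification problem to To\"en. He proves that the answer is yes for $\TT=\Mod_R$ when $R$ is connective and has only finitely many nonzero homotopy groups, and he reports that Antieau and Ramzi independently obtained the Noetherian case of this result. Here we answer the question for three families of categories outside this range. Let $k$ be a field of characteristic $p>0$.

{\it Homotopy categories of injectives.}
For a finite group scheme $G$ over $k$, the category $\KInj(G)$ is the ind-completion of the bounded derived category of finite-dimensional $G$-modules \cite{krause}.

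{\it Stable module categories.}
The quotient of $\KInj(G)$ by the localizing subcategory generated by the projective modules is the stable module category $\StMod(G)$. For a finite $p$-group $G$, this is the category of modules over the Tate ring spectrum $k^{tG}$.

{\it Local systems on classifying spaces.}
For a compact Lie group $G$, we put
$$\TT_G=\Ind\Fun(BG,\Perf(k)).$$
When $\pi_0G$ is a $p$-group, for instance when $G$ is connected, this is the category of modules over the cochain algebra $C^*(BG;k)$.

These categories cannot in general be studied by base change to fields. For $p$ odd, even $\StMod(C_p)$ has no exact monoidal functor to graded vector spaces (Remark \ref{rem:no-fields}).

\subsection*{Results}
Our main theorem combines Theorems \ref{thm:schemes} and \ref{thm:lie}.

\begin{theorem}\label{thm:main}
Let $k$ be a field of characteristic $p>0$. Let $\TT$ be $\KInj(G)$ or $\StMod(G)$ for a finite group scheme $G$ over $k$, or $\TT_G$ for a compact Lie group $G$, or a finite localization of one of these. Then every invertible $\TT$-module is compactly generated and is equivalent to $\Mod_A(\TT)$ for an Azumaya algebra $A$ in $\TT$.
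\end{theorem}

In particular, the question has a positive answer for the ring spectra $C^*(BG;k)$ and $k^{tG}$ above. For the categories $\TT_G$ we obtain a complete classification (Theorem \ref{thm:classification} and Corollary \ref{cor:cochains}).

\begin{theorem}\label{thm:intro-classification}
If $G$ is a compact Lie group and $k$ is a perfect field of characteristic $p$, then the group of invertible $\TT_G$-modules is
$$\BBr(\TT_G)\cong \Br(k)\oplus H^2(\pi_0G,k^\times).$$
If $\pi_0G$ is a $p$-group and $k$ is finite or algebraically closed, then every invertible $C^*(BG;k)$-linear category is equivalent to $\Mod_{C^*(BG;k)}$.
\end{theorem}

Theorem \ref{thm:main} follows from a general criterion (Theorem \ref{thm:criterion}). We call a compact object $Z$ of $\TT$ \emph{decomposing} if $Z\otimes N$ is a coproduct of compact objects for every object $N$.

\begin{theorem}\label{thm:intro-criterion}
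Let $\TT$ be rigidly compactly generated. If every nonzero finite localization of $\TT$ contains a nonzero decomposing object, then every invertible $\TT$-module is the category of modules over an Azumaya algebra.
\end{theorem}

Over a field the unit is decomposing, and the conclusion is contained in \cite{stefanich}. In general we use the symmetry of the tensor square of an invertible module to turn a coproduct decomposition in $\TT$ into a compact endomorphism $e$ in the module, with $1-e$ not invertible. The fibre of $1-e$ is then a nonzero compact object. This last step is the Fredholm principle, familiar from the work of Clausen and Scholze \cite[Lecture 9]{cs}.

The representation-theoretic input is the saturation theorem of Coulembier and Flake \cite{cf}, in the form proved for finite group schemes by Sherman \cite{sherman}. It concerns closed points over an algebraically closed field. We pass to arbitrary points using the generic points of Benson, Iyengar, Krause and Pevtsova \cite{bikp-duality}.

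We do not settle To\"en's question for arbitrary commutative ring spectra. In particular, when $\pi_0G$ is not a $p$-group, our results concern $\TT_G$ and not its subcategory of $C^*(BG;k)$-modules.

Section \ref{sec:compact} shows how to find compact objects in an invertible module. In Section \ref{sec:decomposing} we prove Theorem \ref{thm:intro-criterion} and a descent result for its hypothesis. Sections \ref{sec:schemes} and \ref{sec:lie} treat finite group schemes and compact Lie groups. The facts we need about compact morphisms in dualizable categories are collected in the appendix.

\section{Compact objects in invertible modules}\label{sec:compact}

After fixing terminology, we show that the existence of a nonzero compact object in an invertible module can be read off from the pairing with its inverse.

\subsection{Invertible modules and Azumaya algebras}
From now on ``category'' means $\infty$-category, unless we speak of modules over an ordinary algebra.

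\begin{definition}
A \emph{base} is a presentably symmetric monoidal stable category $(\TT,\otimes,\one)$ that is rigidly compactly generated, i.e., it is compactly generated and its compact objects are exactly its dualizable objects. We write $\TT^c$ for the subcategory of compact objects. A \emph{morphism of bases} is a symmetric monoidal functor that preserves colimits.

A \emph{finite localization} of $\TT$ is a quotient $\TT/\Loc(\Ss)$, where $\Ss$ is a thick tensor ideal of $\TT^c$.
\end{definition}

A finite localization $\TT'$ is again a base. It can be identified with the localizing ideal $E\otimes\TT$ of $\TT$, for an idempotent algebra $E$. If $X$ is compact in $\TT'$, then $X\oplus\Sigma X$ is the image of a compact object of $\TT$ \cite{neeman}. Hence a finite localization of $\TT'$ is also a finite localization of $\TT$.

\begin{definition}
A \emph{$\TT$-module} is a module over $\TT$ in the category $\mathrm{Pr}^L$ of presentable categories and colimit-preserving functors. We write $\BBr(\TT)$ for the group of equivalence classes of $\TT$-modules that are invertible for $\otimes_\TT$. An algebra $A$ in $\TT$ is \emph{Azumaya} if the category $\Mod_A(\TT)$ of right $A$-modules is invertible.
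\end{definition}

\begin{example}\label{ex:azumaya}
Let $A$ be an algebra whose underlying object is compact and generates $\TT^c$ as a thick tensor ideal. If $A\otimes A^{\mathrm{op}}\to\End(A)$ is an equivalence, then $A$ is Azumaya. Indeed, Morita theory gives
$$\Mod_A(\TT)\otimes_\TT\Mod_{A^{\mathrm{op}}}(\TT)\simeq\Mod_{\End(A)}(\TT)\simeq\TT.$$
\end{example}

\begin{hypothesis}\label{hyp:invertible}
For the rest of this section, $\TT$ is a base and $\CC$ is an invertible $\TT$-module with inverse $\DD$. We fix an equivalence $\CC\otimes_\TT\DD\simeq\TT$ and denote the resulting pairing by
$$\pair--\colon\CC\times\DD\to\TT.$$
\end{hypothesis}

The pairing is $\TT$-linear and preserves colimits in each variable. The objects $\pair VW$ generate $\TT$ under colimits, and $W\mapsto\pair-W$ identifies $\DD$ with $\Fun^L_\TT(\CC,\TT)$. By Theorem \ref{thm:recall}, $\CC$ is dualizable as a presentable stable category, so the results of the appendix apply to it.

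The next lemma is where invertibility, as opposed to dualizability, enters.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
There are an invertible object $L$ of $\TT$ and an equivalence
$$\pair VW\otimes V'\simeq L\otimes\pair{V'}W\otimes V,$$
natural in $V,V'\in\CC$ and $W\in\DD$.
\end{lemma}

\begin{proof}
Let $F_1\colon\CC\otimes_\TT\DD\otimes_\TT\CC\to\CC$ pair the first two factors, and let $F_2$ be the composite of $F_1$ with the symmetry that interchanges the two copies of $\CC$. Both are $\TT$-linear equivalences. Since $\CC$ is invertible, the action functor $\TT\to\Fun^L_\TT(\CC,\CC)$ is a monoidal equivalence. Therefore $F_1F_2^{-1}\simeq L\otimes-$ for an invertible object $L$, and $F_1\simeq L\otimes F_2$.
\end{proof}

\subsection{Existence of compact objects}
We now come to the key step.

\begin{proposition}\label{prop:key}
Suppose that there are objects $V\in\CC$ and $W\in\DD$ such that $\pair VW$ is a nonzero coproduct of compact objects of $\TT$. Then $\CC$ contains a nonzero compact object.
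\end{proposition}

\begin{proof}
Put $N=\pair VW$ and choose a nonzero compact summand $Y$ of $N$. The object
$$X=Y\otimes V$$
of $\CC$ is nonzero. Indeed, $\pair XW\simeq Y\otimes N$ has $Y\otimes Y$ as a summand, and $Y\otimes Y\neq0$ because $Y$ is a retract of $Y\otimes Y^\vee\otimes Y$.

By Lemma \ref{lem:compact-maps}(1), $V$ is a filtered colimit of objects whose structure maps to $V$ are compact morphisms. As $Y$ is compact, the inclusion $Y\to N$ factors through
$$\pair fW\colon\pair{V_0}W\to\pair VW$$
for some compact morphism $f\colon V_0\to V$. So the identity of $Y$ factors through the morphism $\pair fW$, and the identity of $X$ factors through $\pair fW\otimes V$. By naturality in Lemma \ref{lem:exchange}, the latter morphism is equivalent to $L\otimes N\otimes f$.

Since $L$ is invertible, we may write $L\otimes N\simeq\bigoplus_{i\in I}P_i$ with every $P_i$ compact. We have thus obtained morphisms
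\begin{equation}\label{eq:factorization}
X\xrightarrow{\ \beta\ }\bigoplus_{i\in I}P_i\otimes V_0\xrightarrow{\ \bigoplus P_i\otimes f\ }\bigoplus_{i\in I}P_i\otimes V\xrightarrow{\ \alpha\ }X
\end{equation}
whose composite is the identity. Each $P_i\otimes f$ is a compact morphism, because $P_i\otimes-\colon\CC\to\CC$ has the colimit-preserving right adjoint $P_i^\vee\otimes-$.

By Lemma \ref{lem:compact-maps}(1) again, there is a nonzero compact morphism $u\colon U\to X$. The composite $\beta u$ factors through the sum indexed by a finite subset $J\subseteq I$. Let $\alpha_i$ and $\beta_i$ denote the components of $\alpha$ and $\beta$, and set
$$e=\sum_{i\in J}\alpha_i\circ(P_i\otimes f)\circ\beta_i\colon X\to X.$$
This is a compact morphism, and $eu\simeq u$ by \eqref{eq:factorization} and the choice of $J$. Since $u\neq0$, the morphism $1-e$ is not an equivalence. Its fibre is therefore nonzero, and it is compact by Lemma \ref{lem:compact-maps}(2).
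\end{proof}

To pass from one compact object to a generator, we need to compare compact objects of $\CC$ with compact objects of $\TT$. If $V\in\CC$ is compact, then $-\otimes V\colon\TT\to\CC$ preserves compact objects. Its right adjoint $\hom(V,-)$ thus preserves colimits, and it is $\TT$-linear by Theorem \ref{thm:recall}. Write $A_V=\hom(V,V)$.

\begin{lemma}\label{lem:endomorphisms}
Let $V$ be a compact object of $\CC$.
\begin{enumerate}
\item The functor $\hom(V,-)\colon\CC\to\TT$ preserves compact objects. In particular, $A_V$ is compact.
\item The localizing subcategory of $\CC$ generated by the objects $A_V\otimes V'$, for $V'\in\CC$, equals the localizing subcategory generated by the objects $N\otimes V$, for $N\in\TT$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an object $V^\vee\in\DD$ with $\hom(V,-)\simeq\pair-{V^\vee}$. Applying $\Fun^L_\TT(-,\TT)$ to the adjunction $(-\otimes V)\dashv\hom(V,-)$ shows that $-\otimes V^\vee\colon\TT\to\DD$ is left adjoint to $\pair V-$. The latter preserves colimits, so $V^\vee$ is compact.

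If $V'\in\CC$ is compact, tensoring the adjunction $(-\otimes V')\dashv\hom(V',-)$ with $\DD$ over $\TT$ shows that $\pair{V'}-\colon\DD\to\TT$ has a colimit-preserving right adjoint. Hence $\hom(V,V')\simeq\pair{V'}{V^\vee}$ is compact. This proves (1).

For (2), a triangle identity exhibits $V$ as a retract of $A_V\otimes V$, so $N\otimes V$ is a retract of $A_V\otimes(N\otimes V)$. Conversely, Lemma \ref{lem:exchange} gives
$$A_V\otimes V'\simeq\pair V{V^\vee}\otimes V'\simeq L\otimes\pair{V'}{V^\vee}\otimes V$$
for every $V'\in\CC$.
\end{proof}

\begin{remark}
Part (1) shows that the condition in Proposition \ref{prop:key} is also necessary: if $V$ is compact and nonzero, then so is $\pair V{V^\vee}$.
\end{remark}

\section{Decomposing objects and Morita theory}\label{sec:decomposing}

We now give a condition on the base alone under which Proposition \ref{prop:key} can be applied until a generator is found. We then show that this condition descends along finite covers.

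\subsection{The compact generation theorem}

\begin{definition}\label{def:decomposing}
A compact object $Z$ of a base $\TT$ is \emph{decomposing} if $Z\otimes N$ is a coproduct of compact objects for every $N\in\TT$. We say that $\TT$ has \emph{enough decomposing objects} if every nonzero finite localization of $\TT$ contains a nonzero decomposing object.
\end{definition}

Having enough decomposing objects is inherited by finite localizations.

\begin{theorem}\label{thm:criterion}
Let $\TT$ be a base with enough decomposing objects. Every invertible $\TT$-module $\CC$ is compactly generated, and $\CC\simeq\Mod_A(\TT)$ for an Azumaya algebra $A$ whose underlying object is compact.
\end{theorem}

\begin{proof}
Let $\CC_0\subseteq\CC$ be the localizing subcategory generated by the compact objects. It is stable under the action of $\TT$, because $\TT^c$ preserves compact objects. Let $\Ss\subseteq\TT^c$ be the thick tensor ideal generated by the objects $A_V$ with $V\in\CC$ compact, and put $\TT'=\TT/\Loc(\Ss)$.

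The base change $\CC'=\CC\otimes_\TT\TT'$ is the quotient of $\CC$ by the localizing subcategory generated by all the objects $A_V\otimes V'$. By Lemma \ref{lem:endomorphisms}(2), this subcategory is $\CC_0$. So $\CC'\simeq\CC/\CC_0$ is an invertible $\TT'$-module, and it has no nonzero compact object by Lemma \ref{lem:quotient}.

Suppose that $\TT'\neq0$, and let $Z\in\TT'$ be a nonzero decomposing object. The values of the pairing of $\CC'$ with its inverse generate $\TT'$, so there are $V$ and $W$ for which
$$\pair{Z\otimes V}W\simeq Z\otimes\pair VW$$
is nonzero. This object is a coproduct of compact objects. Proposition \ref{prop:key} then produces a nonzero compact object of $\CC'$, a contradiction.

Hence $\TT'=0$ and $\CC=\CC_0$. Moreover $\one\in\Ss$, so $\one$ lies in the thick tensor ideal generated by finitely many objects $A_{V_1},\dots,A_{V_n}$. By Lemma \ref{lem:endomorphisms}(2), the compact object $V=V_1\oplus\dots\oplus V_n$ generates $\CC$ as a $\TT$-module. The functor $\hom(V,-)$ is therefore conservative, as well as $\TT$-linear and colimit-preserving. The Barr--Beck theorem \cite[Proposition 4.8.5.8]{ha} gives $\CC\simeq\Mod_{A_V}(\TT)$.
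\end{proof}

\subsection{Descent along finite covers}
A morphism of bases $f^*\colon\TT\to\UU$ has a right adjoint $f_*$ that preserves coproducts and satisfies the projection formula $f_*X\otimes N\simeq f_*(X\otimes f^*N)$; see \cite{bds}. We call $f^*$ \emph{finite} if $f_*$ preserves compact objects.

\begin{lemma}\label{lem:pushforward}
If $f^*\colon\TT\to\UU$ is finite and $Z\in\UU$ is a nonzero decomposing object, then $f_*(Z\otimes Z^\vee)$ is a nonzero decomposing object of $\TT$.
\end{lemma}

\begin{proof}
This object is compact. It is nonzero because $\Hom(\one,f_*(Z\otimes Z^\vee))\cong\Hom(Z,Z)$. For $N\in\TT$ we have
$$f_*(Z\otimes Z^\vee)\otimes N\simeq f_*\big(Z\otimes(Z^\vee\otimes f^*N)\big),$$
and $f_*$ preserves both coproducts and compact objects.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $f_i^*\colon\TT\to\UU_i$ be a family of finite morphisms of bases such that the objects $f_{i*}\one$ generate $\TT^c$ as a thick tensor ideal. If every $\UU_i$ has enough decomposing objects, then so does $\TT$.
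\end{proposition}

\begin{proof}
Let $\TT'=\TT/\Loc(\Ss)=E\otimes\TT$ be a nonzero finite localization. Then $\UU_i'=f_i^*E\otimes\UU_i$ is the finite localization of $\UU_i$ at the ideal generated by $f_i^*\Ss$. The projection formula gives
$$f_{i*}(f_i^*E\otimes X)\simeq E\otimes f_{i*}X.$$
So $f_{i*}$ restricts to a right adjoint of the induced morphism $\TT'\to\UU_i'$. This morphism is finite, since every compact object of $\UU_i'$ is a retract of $f_i^*E\otimes X$ for some $X\in\UU_i^c$. As $E\neq0$, there is an index $i$ with $E\otimes f_{i*}\one\neq0$, and for this index $\UU_i'\neq0$. Now apply Lemma \ref{lem:pushforward} to a nonzero decomposing object of $\UU_i'$.
\end{proof}

\section{The case of finite group schemes}\label{sec:schemes}

In this section we construct decomposing objects for a finite group scheme, first at closed points of the cohomology variety and then at arbitrary points. All fields have characteristic $p>0$.

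\begin{notation}
Let $G$ be a finite group scheme over $k$. Supports of objects of $\StMod(G)$ are taken in $\Proj H^*(G,k)$, in the sense of \cite{bik}; see \cite[\S2]{bikp-duality} for a summary. For a point $\fp$, we write $\Gamma_\fp\StMod(G)$ for the localizing ideal of modules with support contained in $\{\fp\}$. If $\fp$ is closed, a finite-dimensional module belongs to this ideal exactly when every homogeneous element of $\fp$ acts nilpotently on it in $\StMod(G)$.

For a field extension $F/k$, we denote extension of scalars by $N\mapsto N_F$ and restriction of scalars by $Y\mapsto Y\res$. These functors induce an $H^*(G,k)$-linear adjunction of stable module categories, and
\begin{equation}\label{eq:restriction}
Y\res\otimes N\cong(Y\otimes N_F)\res,\qquad \widehat H^0(G,Y\res)\cong\widehat H^0(G_F,Y).
\end{equation}
Finally, $\add(M)$ is the class of summands of finite direct sums of copies of $M$.
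\end{notation}

\subsection{Closed points}
We use the following result.

\begin{theorem}[Coulembier--Flake, Sherman]\label{thm:saturation}
Let $G$ be a finite group scheme over an algebraically closed field $F$, and let $\fm$ be a closed point of $\Proj H^*(G,F)$. There is a finite-dimensional $G$-module $S$ with support $\{\fm\}$ such that, as $X$ ranges over all finite-dimensional $G$-modules, only finitely many isomorphism classes of indecomposable modules occur as summands of $S\otimes X$.
\end{theorem}

For this formulation see \cite[\S\S1.2, 1.5 and Theorem 3.2]{sherman}. It is stated there in the stable category, which makes no difference because there are only finitely many indecomposable projectives. The underlying saturation theorem concerns a subgroup scheme of order $p^n$ of $\mathbb G_a\subseteq SL_2$. It says that tensoring any finite-dimensional module with the Steinberg module of dimension $p^{n-1}$ gives the restriction of a tilting module. For elementary abelian $p$-groups this is \cite[Theorem A]{cf}; another proof was announced in \cite{openai}.

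\begin{proposition}\label{prop:closed}
Let $G$ be a finite group scheme over an arbitrary field $F$, and let $\fm$ be a closed point of $\Proj H^*(G,F)$. There is a finite-dimensional module $Y$ in $\Gamma_\fm\StMod(G)$ such that
\begin{enumerate}
\item $\widehat H^0(G,Y)\neq0$, and
\item $Y\otimes N$ is a direct sum of finite-dimensional modules for every $G$-module $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar F$ be an algebraic closure of $F$, and apply Theorem \ref{thm:saturation} to a closed point of $\Proj H^*(G_{\bar F},\bar F)$ lying over $\fm$. Put $\bar Y=S\otimes S^\vee$. There is a finite-dimensional $G_{\bar F}$-module $\bar M$ such that $\bar Y\otimes X\in\add(\bar M)$ for every finite-dimensional $G_{\bar F}$-module $X$. The group $\widehat H^0(G_{\bar F},\bar Y)$ is the stable endomorphism ring of $S$, so it is nonzero.

The modules $\bar Y$ and $\bar M$ are defined over a finite extension of $F$. Let $Y$ and $M$ be forms over such an extension, regarded as finite-dimensional $G$-modules over $F$. Then $\bar Y\res$ and $\bar M\res$ are nonzero direct sums of copies of $Y$ and $M$, respectively. Homogeneous elements of $\fm$ act nilpotently on $\bar Y$, hence on $Y$, so $Y$ lies in $\Gamma_\fm\StMod(G)$. Property (1) follows from \eqref{eq:restriction}.

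If $X$ is a finite-dimensional $G$-module, then $Y\otimes X$ is a summand of $(\bar Y\otimes X_{\bar F})\res$, and hence of a direct sum of copies of $M$. Being finite-dimensional, it lies in $\add(M)$. So for arbitrary $N$, the module $Y\otimes N$ is a filtered colimit of modules in $\add(M)$.

Let $B=\End_G(M)$. The functor $\Hom_G(M,-)$ preserves filtered colimits. It follows that $\Hom_G(M,Y\otimes N)$ is a flat $B$-module and that the evaluation map
$$\Hom_G(M,Y\otimes N)\otimes_BM\to Y\otimes N$$
is an isomorphism. Over the finite-dimensional algebra $B$, every flat module is a direct sum of finitely generated projective modules. This proves (2).
\end{proof}

\subsection{Arbitrary points}
Points that are not closed become closed after a transcendental extension, in the following strong sense.

\begin{theorem}[{\cite[Theorem 3.1 and Corollary 3.2]{bikp-duality}}]\label{thm:generic}
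Let $G$ be a finite group scheme over $k$, and let $\fp\in\Proj H^*(G,k)$. There are a field extension $F/k$ and a closed point $\fm$ of $\Proj H^*(G_F,F)$ such that restriction of scalars takes finite-dimensional modules in $\Gamma_\fm\StMod(G_F)$ to compact objects of $\Gamma_\fp\StMod(G)$.
\end{theorem}

\begin{theorem}\label{thm:schemes}
For every finite group scheme $G$ over $k$, the bases $\StMod(G)$ and $\KInj(G)$ have enough decomposing objects. Consequently, every invertible module over a finite localization of either of them is compactly generated and is the category of modules over an Azumaya algebra.
\end{theorem}

\begin{proof}
Let $\TT'=\StMod(G)/\Loc(\Ss)$ be a nonzero finite localization. By the classification of thick tensor ideals \cite{fp,bikp-strat}, the ideal $\Ss$ consists of the finite-dimensional modules supported in a proper specialization closed subset $\VV$ of $\Proj H^*(G,k)$. Thus $\TT'$ is the ideal of modules whose support is disjoint from $\VV$, and the localization functor is the functor $L_\VV$ of \cite{bik}. Since $H^*(G,k)$ is Noetherian, we can choose $\fp$ maximal, with respect to inclusion, among the points outside $\VV$. Then $\Gamma_\fp\StMod(G)\subseteq\TT'$.

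We claim that compact objects of $\Gamma_\fp\StMod(G)$ are compact in $\TT'$. They form the thick subcategory generated by the localized Koszul objects $(\kos X\fp)_\fp$, with $X$ finite-dimensional \cite[\S2]{bikp-duality}. The support of $\kos X\fp$ consists of primes containing $\fp$, so it lies in $\{\fp\}\cup\VV$. Consider the triangle
$$\Gamma_\VV(\kos X\fp)\to\kos X\fp\to L_\VV(\kos X\fp).$$
The third term is supported in $\{\fp\}$, so it is $\fp$-local. The first term vanishes after localization at $\fp$, because no prime in $\VV$ is contained in $\fp$. Hence $(\kos X\fp)_\fp\simeq L_\VV(\kos X\fp)$, which is compact in $\TT'$. This proves the claim.

Choose $F$ and $\fm$ as in Theorem \ref{thm:generic}, let $Y$ be the $G_F$-module given by Proposition \ref{prop:closed}, and put $Z=Y\res$. Then $Z$ is a compact object of $\TT'$. It is nonzero because $\widehat H^0(G,Z)\cong\widehat H^0(G_F,Y)$. For any $G$-module $N$, the module $Y\otimes N_F$ is a direct sum of finite-dimensional modules, all of which lie in $\Gamma_\fm\StMod(G_F)$. So
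$$Z\otimes N\cong(Y\otimes N_F)\res$$
is a coproduct of compact objects of $\TT'$, by Theorem \ref{thm:generic} and the claim. This shows that $\StMod(G)$ has enough decomposing objects.

Now consider $\KInj(G)$. The forgetful morphism $f^*\colon\KInj(G)\to\Mod_k$ is finite, since $f_*k$ is the coordinate ring $k[G]$. The unit of $\Mod_k$ is decomposing, so $\KInj(G)$ itself contains a nonzero decomposing object by Lemma \ref{lem:pushforward}. Suppose next that $\Ss$ is a thick tensor ideal containing some $X\neq0$. Then $X\otimes k[G]\simeq f_*f^*X$ is a nonzero sum of shifts of $k[G]$, so $\Ss$ contains all finite-dimensional projective modules. Hence $\KInj(G)/\Loc(\Ss)$ is a finite localization of $\StMod(G)$, and the first part of the proof applies.

The last assertion follows from Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:no-fields}
Decomposing objects cannot be replaced here by residue fields in the usual sense; compare \cite{bks}. Let $p$ be odd, and let $J_i$ be the indecomposable $kC_p$-module of dimension $i$. Suppose that $H$ is an exact monoidal functor from $\StMod(C_p)^c$ to graded modules over a graded field. The class in $H^1(C_p,k)$ that defines $J_2$ squares to zero, so $H$ annihilates it and $H(J_2)$ has rank $2$. The relations $J_2\otimes J_i\cong J_{i-1}\oplus J_{i+1}$, for $0<i<p$, then force $H(J_p)$ to have rank $p$. This is impossible, since $J_p$ is projective.
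\end{remark}

\section{The case of classifying spaces}\label{sec:lie}

We now apply descent to the bases $\TT_G=\Ind\Fun(BG,\Perf(k))$, where $G$ is a compact Lie group and $k$ is a field of characteristic $p>0$. Once compact generation is known, the invertible modules can be classified by their fibres.

If $G$ is finite, then $\TT_G\simeq\KInj(G)$. In general, every compact object of $\TT_G$ has a finite Postnikov filtration whose layers are shifts of finite-dimensional representations of $\pi_0G$. When $\pi_0G$ is a $p$-group, the unit therefore generates, and
\begin{equation}\label{eq:cochains}
\TT_G\simeq\Mod_{C^*(BG;k)}.
\end{equation}

\subsection{Compact generation}
The reduction to elementary abelian subgroups uses Quillen's argument with the manifold $U(n)/\mu_p^n$ \cite{quillen}.

\begin{theorem}\label{thm:lie}
For every compact Lie group $G$, the base $\TT_G$ has enough decomposing objects. Consequently, every invertible module over a finite localization of $\TT_G$ is compactly generated and is the category of modules over an Azumaya algebra.
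\end{theorem}

\begin{proof}
For a finite $G$-CW complex $M$, let $k^M\in\TT_G^c$ denote the cochains on $M$ with their $G$-action. Let $E\subseteq G$ be an elementary abelian $p$-subgroup. The map $f\colon BE\to BG$ has the finite complex $G/E$ as its fibre, so right Kan extension along $f$ preserves local systems of perfect complexes. Hence restriction $f^*\colon\TT_G\to\TT_E$ is finite, and $f_*\one\simeq k^{G/E}$. By Theorem \ref{thm:schemes} and Proposition \ref{prop:descent}, it suffices to show that $\one$ lies in the thick subcategory generated by the objects $k^{G/E}$.

Choose an embedding $G\subseteq U(n)$, let $D=\mu_p^n$ be the group of diagonal matrices of order dividing $p$, and put $M=U(n)/D$. Under the equivalence \eqref{eq:cochains} for $U(n)$, the object $k^M$ corresponds to $C^*(BD;k)$. Since $H^*(BD;k)$ is a nonzero finite free module over $H^*(BU(n);k)$, the object $k^M$ is a nonzero finite sum of shifts of $\one$. This remains true after restriction to $G$.

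On the other hand, $M$ is a compact smooth $G$-manifold, and so it is a finite $G$-CW complex \cite{illman}. Its isotropy groups are conjugate in $U(n)$ to subgroups of $D$, so they are elementary abelian $p$-groups. The cell filtration places $k^M$ in the thick subcategory generated by the objects $k^{G/E}$, as required.

The last assertion again follows from Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Classification of invertible modules}

\begin{theorem}\label{thm:classification}
If $k$ is perfect, then $\BBr(\TT_G)\cong\Br(k)\oplus H^2(\pi_0G,k^\times)$ for every compact Lie group $G$.
\end{theorem}

\begin{proof}
Let $\mathfrak B$ be the infinite loop space of invertible small idempotent complete stable $k$-linear categories. We have $\pi_0\mathfrak B=\Br(k)$ by \cite[\S2]{toen}. The loop space of $\mathfrak B$ is the Picard space of $\Perf(k)$, so $\pi_1\mathfrak B=\ZZ$, $\pi_2\mathfrak B=k^\times$, and the higher homotopy groups vanish. Since $BG$ is connected and $H^1(BG;\ZZ)=0$, we get
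$$[BG,\mathfrak B]\cong\Br(k)\oplus H^2(BG;k^\times).$$

Put $\KK=\TT_G^c=\lim_{BG}\Perf(k)$. Let $\CC$ be an invertible $\TT_G$-module. By Theorem \ref{thm:lie}, both $\CC$ and its inverse are compactly generated, so $\MM=\CC^c$ is an invertible $\KK$-module. Base change along the evaluation functors $\KK\to\Perf(k)$ gives a local system $x\mapsto\MM_x$ of invertible $k$-linear categories on $BG$. This defines a homomorphism
$$\rho\colon\BBr(\TT_G)\to\Br(k)\oplus H^2(BG;k^\times).$$
The canonical $\KK$-linear functor
\begin{equation}\label{eq:sections}
\MM\to\lim_{x\in BG}\MM_x
\end{equation}
is fully faithful. Indeed, for $V,V'\in\MM$ the object $\hom(V,V')$ lies in $\KK$ by Lemma \ref{lem:endomorphisms}. Its fibre at $x$ is the mapping spectrum in $\MM_x$, and its limit over $BG$ is the mapping spectrum in $\MM$.

Suppose that $\rho(\CC)=0$. Then \eqref{eq:sections} identifies $\MM$ with a thick tensor ideal $\Ss$ of $\KK$, so $\CC\simeq\Loc(\Ss)$. It follows that $\CC\otimes_{\TT_G}(\TT_G/\Loc(\Ss))=0$. Since $\CC$ is invertible, $\Loc(\Ss)=\TT_G$. Thus $\rho$ is injective.

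It remains to determine the image. It contains $\Br(k)$, through central simple algebras with trivial action. Suppose that $\rho(\CC)=(0,\alpha)$. Because $\MM\neq0$, the local system $x\mapsto\MM_x$ has a nonzero section. The pullback of $\alpha$ along a map $S^2\to BG$ is a scalar $\lambda\in k^\times$. The pullback of the section is a nonzero perfect complex together with a homotopy from multiplication by $\lambda$ to the identity, so $\lambda=1$. By Hopf's exact sequence
$$0\to H^2(\pi_0G,k^\times)\to H^2(BG;k^\times)\to\Hom(\pi_2BG,k^\times),$$
the class $\alpha$ belongs to $H^2(\pi_0G,k^\times)$.

Conversely, let $\alpha\in H^2(\pi_0G,k^\times)$. Since $k$ is perfect, $k^\times$ is uniquely $p$-divisible, and $\alpha$ vanishes on a Sylow $p$-subgroup. Inducing a one-dimensional module from that subgroup gives a projective representation $P$ of $\pi_0G$ with class $\alpha$ and of dimension prime to $p$. The algebra $A=\End_k(P)$ in $\KK$ has $\one$ as a summand, so it is Azumaya by Example \ref{ex:azumaya}. The Morita equivalence $\Perf(A)\simeq\Perf(k)$ defined by $P$ transports the action of $\pi_0G$ to the action by identity functors with cocycle $\alpha$, up to a sign that depends only on conventions. So $(0,\alpha)$ lies in the image of $\rho$.
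\end{proof}

\begin{corollary}\label{cor:cochains}
Let $G$ be a compact Lie group such that $\pi_0G$ is a $p$-group, let $k$ be perfect, and put $R=C^*(BG;k)$. Every invertible $R$-linear category is equivalent to $\Mod_{R\otimes_kB}$ for a central simple $k$-algebra $B$. If $k$ is finite or algebraically closed, every such category is equivalent to $\Mod_R$.
\end{corollary}

\begin{proof}
Here $H^2(\pi_0G,k^\times)=0$, so the result follows from \eqref{eq:cochains} and Theorem \ref{thm:classification}.
\end{proof}

\appendix

\section{Compact morphisms}

This appendix contains the facts about dualizable categories used above. They are known to experts, and we refer to Efimov \cite{efimov} and Ramzi \cite{ramzi} for systematic accounts. A functor between presentable stable categories is \emph{strongly continuous} if it has a right adjoint that preserves colimits.

\begin{theorem}\label{thm:recall}
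\leavevmode
\begin{enumerate}
\item A presentable stable category $\CC$ is dualizable if and only if there is a fully faithful strongly continuous functor $i\colon\CC\to\widetilde\CC$ with $\widetilde\CC$ compactly generated.
\item Let $\TT$ be a base. Every dualizable $\TT$-module is dualizable as a presentable stable category. The right adjoint of a strongly continuous $\TT$-linear functor is $\TT$-linear.
\end{enumerate}
\end{theorem}

For (1) see \cite[\S D.7]{sag} and \cite{efimov}, and for (2) see \cite[Chapter 1, \S9]{gr}.

\begin{definition}
A morphism $f\colon V\to V'$ in a presentable stable category is \emph{compact} if, for every filtered diagram $(Y_j)$ and every morphism $g\colon V'\to\colim_jY_j$, the composite $gf$ factors up to homotopy through some $Y_j$.
\end{definition}

Compact morphisms are closed under finite sums and under composition with arbitrary morphisms on either side. By adjunction, they are preserved by strongly continuous functors.

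Let $i\colon\CC\to\widetilde\CC$ be as in Theorem \ref{thm:recall}(1), with right adjoint $r$. Then $f$ is compact if and only if $i(f)$ factors through a compact object of $\widetilde\CC$. For the forward direction, write the target of $i(f)$ as a filtered colimit of compact objects. The converse holds because $i$ is fully faithful and preserves colimits. Similarly, an object $V$ is compact if and only if $iV$ is.

\begin{lemma}\label{lem:compact-maps}
Let $\CC$ be dualizable, and let $V\in\CC$.
\begin{enumerate}
\item The object $V$ is a filtered colimit of objects $V_j$ such that every structure map $V_j\to V$ is compact. If $V\neq0$, then one of these maps is nonzero.
\item If $e\colon V\to V$ is a compact morphism, then $\fib(1-e)$ is a compact object.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $iV=\colim_jP_j$ as a filtered colimit of compact objects, and put $V_j=rP_j$. Then $V\simeq riV\simeq\colim_jV_j$. The image of $V_j\to V$ under $i$ factors as $irP_j\to P_j\to iV$, so $V_j\to V$ is compact. Every morphism from a compact object to $iV\simeq\colim_jiV_j$ factors through some $iV_j$. If all the maps $V_j\to V$ vanish, it follows that $iV=0$.

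(2) Write $i(e)=ba$, with $a\colon iV\to P$, $b\colon P\to iV$ and $P$ compact. By row and column operations, the endomorphism
$$\begin{pmatrix}1&b\\ a&1\end{pmatrix}$$
of $iV\oplus P$ is equivalent both to $(1-ba)\oplus1$ and to $1\oplus(1-ab)$. Hence $i\fib(1-e)\simeq\fib(1-ab\colon P\to P)$, which is compact.
\end{proof}

\begin{lemma}\label{lem:quotient}
Let $\CC$ be dualizable, and let $\CC_0$ be the localizing subcategory generated by its compact objects. Then $\CC/\CC_0$ has no nonzero compact object.
\end{lemma}

\begin{proof}
Regard $\CC$ as a localizing subcategory of $\widetilde\CC$ by means of $i$. Then $\CC_0$ is generated by compact objects of $\widetilde\CC$. Identify $\widetilde\CC/\CC_0$ with the right orthogonal $\CC_0^\perp$, and $\CC/\CC_0$ with $\CC\cap\CC_0^\perp$. The functor $r$ restricts to a colimit-preserving right adjoint of the inclusion $\CC\cap\CC_0^\perp\subseteq\CC_0^\perp$. So a compact object $X$ of $\CC/\CC_0$ is compact in $\widetilde\CC/\CC_0$.

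By the localization theorem \cite{neeman}, there is a triangle
$$Q\to P\to X\oplus\Sigma X$$
with $P$ compact in $\widetilde\CC$ and $Q\in\CC_0$. Both outer terms lie in $\CC$. So $P$ is a compact object of $\CC$, and hence it lies in $\CC_0$. Therefore $X\in\CC_0\cap\CC_0^\perp=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ag} B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. \textbf{18} (2014).

\bibitem{brs} A.~Baker, B.~Richter and M.~Szymik, \emph{Brauer groups for commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{bds} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders, \emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism}, Compos. Math. \textbf{152} (2016).

\bibitem{bks} P.~Balmer, H.~Krause and G.~Stevenson, \emph{Tensor-triangular fields: ruminations}, Selecta Math. \textbf{25} (2019).

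\bibitem{bik} D.~Benson, S.~B.~Iyengar and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem{bikp-strat} D.~Benson, S.~B.~Iyengar, H.~Krause and J.~Pevtsova, \emph{Stratification for module categories of finite group schemes}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{bikp-duality} D.~Benson, S.~B.~Iyengar, H.~Krause and J.~Pevtsova, \emph{Local duality for representations of finite group schemes}, Compos. Math. \textbf{155} (2019); arXiv:1611.04197.

\bibitem{cs} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem{cf} K.~Coulembier and J.~Flake, \emph{The Benson--Etingof--Ostrik conjecture for finite tensor categories}, arXiv:2610.04096.

\bibitem{efimov} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

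\bibitem{fp} E.~M.~Friedlander and J.~Pevtsova, \emph{$\Pi$-supports for modules for finite group schemes}, Duke Math. J. \textbf{139} (2007).

\bibitem{gr} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry, Volume I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{illman} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983).

\bibitem{krause} H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005).

\bibitem{ha} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{sag} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{25} (1992).

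\bibitem{openai} OpenAI, \emph{Fiber functors for finite symmetric tensor categories in positive characteristic}, preprint, September 2026, github.com/openai/math.

\bibitem{quillen} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971).

\bibitem{ramzi} M.~Ramzi, \emph{Dualizable presentable $\infty$-categories}, arXiv:2410.21537.

\bibitem{sherman} A.~Sherman, \emph{Semi-exact functors and the conjecture of Coulembier and Flake}, arXiv:2611.24471.

\bibitem{stefanich} G.~Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.

\bibitem{toen} B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. \textbf{189} (2012).

\end{thebibliography}

\end{document}
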